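\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{ej}[teo]{Example}
\newtheorem{ques}[teo]{Question}

\DeclareMathOperator{\ehr}{ehr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathsf{M}}
\allowdisplaybreaks

\title{Newton's inequalities fail for matroid polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the $h^*$-polynomial of a matroid base polytope need not satisfy Newton's inequalities; that is, it need not be ultra log-concave with respect to its degree. Fu recently found matroids whose $h^*$-polynomials are not real-rooted, but proved that they satisfy these inequalities. We give an explicit counterexample and then prove a universality theorem: up to rescaling, every finite positive log-concave sequence is a limit of the top coefficients of $h^*$-polynomials of connected matroids. The matroids can be chosen to be transversal, or representable over any prescribed field. Hence every scale-invariant polynomial inequality among the top coefficients that holds for all matroids is already implied by log-concavity. The same is true for the Eulerian polynomials of naturally labeled posets.
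\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

This article concerns the lattice points in dilations of matroid polytopes. For a matroid $\M$ on a ground set $E$, the \emph{base polytope} $\PP(\M)\subseteq\R^E$ is the convex hull of the indicator vectors of the bases of $\M$. Uniform matroids give the hypersimplices, which are the slices of the unit cube on which the coordinate sum is a fixed integer.

Let $\PP$ be a lattice polytope of dimension $d$, and let $\ehr(\PP,t)$ be the number of lattice points in $t\PP$. The \emph{$h^*$-polynomial} of $\PP$ is defined by
\[
\sum_{t\geq 0}\ehr(\PP,t)\,x^t=\frac{h^*(\PP,x)}{(1-x)^{d+1}},
\qquad h^*(\PP,x)=h_0+h_1x+\cdots+h_sx^s,\quad h_s\neq0 .
\]
Its coefficients are nonnegative integers; see \cite{beck-robins}. We measure its shape by the quotients
\[
\rho_j(\PP):=\frac{h_{s-j+1}\,h_{s-j-1}}{h_{s-j}^2}\qquad(1\leq j\leq s-1),
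\]
which are indexed from the top. If the coefficients are positive, log-concavity means that $\rho_j\leq1$ for all $j$. If $h^*(\PP,x)$ is real-rooted, it satisfies \emph{Newton's inequalities}
\begin{equation}\label{eq:newton}
\rho_j(\PP)\leq\frac{j}{j+1}\cdot\frac{s-j}{s-j+1}\qquad(1\leq j\leq s-1),
\end{equation}
also known as ultra log-concavity of order $s$. Thus
\[
\text{real-rooted}\ \Longrightarrow\ \text{Newton's inequalities}\ \Longrightarrow\ \text{log-concave}\ \Longrightarrow\ \text{unimodal}.
\]
A basic problem is to decide where matroid polytopes and their relatives sit in this hierarchy. Our results address three aspects of it:
\begin{itemize}
\item Newton's inequalities for matroids.
\item The possible shapes of their $h^*$-vectors.
\item The parallel problem for alcoved polytopes and posets.
\end{itemize}
We discuss them in turn.

\subsection*{Newton's inequalities}

De~Loera, Haws and K\"oppe \cite{dhk} conjectured that matroid polytopes have Ehrhart polynomials with positive coefficients and unimodal $h^*$-polynomials. Ferroni \cite[Conjecture~1.3]{ferroni-minimal} proposed that the $h^*$-polynomials are even real-rooted. Ferroni and McGinnis \cite{ferroni-mcginnis}, whose paper is our starting point, studied both themes for slices of arbitrary rectangular prisms. They proved Ehrhart positivity and conjectured real-rootedness.

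Ehrhart positivity is now known to fail for general matroids \cite{ferroni-negative} and to hold for all polypositroids \cite{li-shao}. Less is known about $h^*$-polynomials. They are real-rooted for minimal matroids \cite{ferroni-minimal}, for sparse paving matroids of rank two \cite{fjs}, for large hypersimplices of any fixed rank \cite{adiprasito-zhang}, and for wheels and whirls \cite{cao-fu}. Fu \cite{fu} recently disproved Ferroni's conjecture with matroids of rank two. However, he also proved that every matroid of rank or corank two satisfies \eqref{eq:newton}.

This leaves \eqref{eq:newton} as the natural replacement for real-rootedness. It would imply the unimodality conjecture, and ultra log-concavity is known for other matroid invariants, such as the numbers of independent sets \cite{alov,branden-huh}. To our knowledge, no matroid was known to violate it.

\begin{teo}\label{thm:explicit}
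Let $E$ be the disjoint union of $10^6$ two-element sets, called pairs, and three sets $A,B,C$ with $|A|=10000$ and $|B|=|C|=9980$. The subsets $X\subseteq E$ of size $1009981$ such that
\[
|X\cap A|\leq1
\qquad\text{and}\qquad
|X\cap(A\cup B)|+\#\{\text{pairs contained in }X\}\leq2
\]
are the bases of a connected transversal matroid. The $h^*$-polynomial of its base polytope satisfies
\[
h_{s-1}^2<2\,h_s\,h_{s-2}.
\]
In particular, \eqref{eq:newton} fails for $j=1$.
\end{teo}

Equivalently, the squares of the roots of this polynomial have a negative sum. We have not tried to minimize the size. The numbers are chosen so that the proof can be checked by hand.

\subsection*{The shape of $h^*$-vectors}

One could still hope for an inequality between \eqref{eq:newton} and log-concavity, or for a relation linking different quotients $\rho_j$. Our main result rules out both when the constants are independent of the matroid.

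\begin{teo}\label{thm:main}
Let $k\geq1$, let $\theta_1,\ldots,\theta_k\in[0,1]$ and let $\varepsilon>0$. There is a connected transversal matroid $\M$ such that
\[
|\rho_j(\PP(\M))-\theta_j|<\varepsilon\qquad\text{for all }1\leq j\leq k.
\]
For every field $\F$, there is also a connected $\F$-representable matroid with this property.
\end{teo}

It is part of the statement that $s>k$ and that $h_s,\ldots,h_{s-k-1}$ are positive. Taking every $\theta_j$ equal to $1$, we obtain binary matroids whose $h^*$-vectors end in an arbitrarily long, nearly geometric progression. They violate arbitrarily many consecutive Newton inequalities.

Call a polynomial $\Psi(y_0,\ldots,y_{k+1})$ \emph{bihomogeneous} if all its monomials $\prod y_i^{\alpha_i}$ have the same value of $\sum\alpha_i$ and the same value of $\sum i\alpha_i$. The sign of such a polynomial is unchanged by the rescalings $y_i\mapsto ab^iy_i$ with $a,b>0$.

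\begin{cor}\label{cor:inequalities}
Let $\Psi$ be a bihomogeneous real polynomial such that $\Psi(h_s,\ldots,h_{s-k-1})\geq0$ for every connected transversal matroid with $s>k$. Then $\Psi$ is nonnegative on every positive log-concave sequence. The same holds with ``transversal'' replaced by ``$\F$-representable''.
\end{cor}

We do not settle the unimodality conjecture of De~Loera, Haws and K\"oppe, nor whether log-concavity holds. Also, \eqref{eq:newton} is normalized by the degree, as in \cite{fu}. We make no claim about the weaker inequalities normalized by the dimension.

\subsection*{Alcoved polytopes and posets}

Slices of prisms are also alcoved polytopes, and so are the order polytopes $\OO(P)$ of finite posets. The polynomial $h^*(\OO(P),x)$ counts the linear extensions of a naturally labeled poset $P$ by descents \cite{stanley-two}. Its real-rootedness was the content of Neggers' conjecture. Stembridge \cite{stembridge} disproved it, after Br\"and\'en \cite{branden} had disproved Stanley's version for arbitrary labelings. Ultra log-concavity holds for naturally labeled posets of width two, by work of Alexandersson and Jal \cite{alexandersson-jal}. Our method applies here too.

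\begin{teo}\label{thm:posets}
Let $k$, $\theta_1,\ldots,\theta_k$ and $\varepsilon$ be as in Theorem~\ref{thm:main}. There is a finite poset $P$, whose Hasse diagram has no cycles, such that $|\rho_j(\OO(P))-\theta_j|<\varepsilon$ for all $1\leq j\leq k$.
\end{teo}

\subsection*{The idea of the construction}

By Ehrhart reciprocity, the top coefficients of $h^*$ are governed by the first few dilations that have interior lattice points. Every coordinate of such a point is at least $1$. Hence a parallel class with $c-1$ elements forces $t\geq c$, and for $t=c+u$ it has $u$ spare units. There are about $c^u/u!$ ways to distribute them within the class, and this factor $1/u!$ matches the factor $j/(j+1)$ in \eqref{eq:newton}.

To remove it, we give the spare units many more places to go in a larger flat. Ordinary elements are of no use for this, since each of them consumes a unit. We use instead pairs of elements arranged like the legs of a spike: a pair can receive a unit but does not need one. The spare units then join a large number $R$ of other units, and $1/u!$ is replaced by the nearly geometric sequence $1/(R+2u)!$.

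Fu's counterexamples are also detected at the top of the $h^*$-vector, by means of Laguerre's inequality. Ferroni \cite{ferroni-shenanigans} used Cayley sums of prisms to disprove unimodality in the much larger class of polytopes with the integer decomposition property. Spikes are a known source of positive correlation in matroids \cite{hsw}.

\subsection{Outline}

In Section~\ref{sec:layered} we define a family of matroids and estimate the number of interior lattice points in their dilated polytopes. Theorem~\ref{thm:explicit} is proved in Section~\ref{sec:newton}, and Theorem~\ref{thm:main} in Section~\ref{sec:universal}. In Section~\ref{sec:applications} we prove Corollary~\ref{cor:inequalities} and Theorem~\ref{thm:posets}.

\section{Layered matroids}\label{sec:layered}

The goal of this section is to write the number of interior lattice points as a short sum of terms that are easy to estimate. We follow \cite{oxley} for matroid terminology. We write $x(T)=\sum_{e\in T}x_e$, $z^+=\max(z,0)$ and $z^-=\max(-z,0)$.

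We use two standard facts. By Edmonds' theorem \cite{edmonds}, the base polytope of a matroid of rank $r$ is defined by $x\geq0$, $x(E)=r$ and the inequalities $x(T)\leq\rk(T)$, where it suffices to let $T$ range over flats. Moreover, it has dimension $|E|-1$ if and only if the matroid is connected \cite{feichtner-sturmfels}.

\subsection{The construction}

\begin{defi}
Fix $L\geq1$, $\mathbf m=(m_1,\ldots,m_L)\in\Z_{\geq0}^L$ and $\mathbf p=(p_0,\ldots,p_L)\in\Z_{>0}^{L+1}$. Let $E$ be the disjoint union of
\begin{itemize}
\item a set $C$ with $p_0$ elements;
\item for each $1\leq j\leq L$, a set $S_j$ of $p_j$ elements, the \emph{singles of level $j$};
\item for each $1\leq j\leq L$, a family $\Pi_j$ of $m_j$ two-element sets, the \emph{pairs of level $j$}.
\end{itemize}
Put $n=|E|$, $m=m_1+\cdots+m_L$ and $r=m+p_0+L-1$. The bases of the \emph{layered matroid} $\M_{\mathbf m,\mathbf p}$ are the $r$-element subsets of $E$ that, for each $j$, contain a total of at most $j$ singles and pairs of level at most $j$.
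\end{defi}

\begin{prop}\label{prop:polytope}
These sets are the bases of a transversal matroid. Its base polytope consists of the points $x\in[0,1]^E$ with $x(E)=r$ and
\begin{equation}\label{eq:polytope}
\sum_{i=1}^j\Bigl(x(S_i)+\sum_{\pi\in\Pi_i}(x(\pi)-1)^+\Bigr)\leq j\qquad(1\leq j\leq L).
\end{equation}
\end{prop}

\begin{proof}
Give both elements of a pair the level of that pair, and let $E_j$ be the set of elements of $E\smallsetminus C$ of level at least $j$. Consider the transversal matroid presented by the following $r$ sets: $\pi\cup C$ for each pair $\pi$, then $E_j\cup C$ for $1\leq j\leq L$, and finally $p_0-1$ copies of $C$. It has rank $r$, as we see by taking one element of each pair, one single of each level and $p_0-1$ elements of $C$.

Let $\nu(T)$ be the number of sets of the presentation that meet $T$. By the deficiency form of Hall's theorem,
\[
\rk(X)=\min_{T\subseteq X}\bigl(|X\smallsetminus T|+\nu(T)\bigr).
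\]
So the base polytope consists of the $x\in[0,1]^E$ with $x(E)=r$ and $x(T)\leq\nu(T)$ for all $T$.

If $T$ meets $C$, then $\nu(T)=r$ and the inequality is redundant. For any other nonempty $T$, the number $\nu(T)$ is the number of pairs meeting $T$ plus the highest level occurring in $T$. The left side of \eqref{eq:polytope} is the maximum of
\[
x(T)-\#\{\text{pairs meeting }T\}
\]
over all sets $T$ of elements of level at most $j$. Hence the remaining inequalities are equivalent to \eqref{eq:polytope}. The $0/1$ solutions are exactly the sets in the definition.
\end{proof}

\subsection{Interior lattice points}

Let $t$ be a positive integer and $x\in\{1,\ldots,t-1\}^E$. For each pair $\pi$, put $z_\pi=x(\pi)-t$.

\begin{defi}
The \emph{load} of $x$ is the vector $\mathbf a=(a_0,\ldots,a_L)\in\Z_{\geq0}^{L+1}$ given by
\begin{equation}\label{eq:load}
\begin{aligned}
a_0&=\sum_{e\in C}(t-1-x_e)+\sum_{\text{all }\pi}z_\pi^-,\\
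a_j&=\sum_{e\in S_j}(x_e-1)+\sum_{\pi\in\Pi_j}z_\pi^+\qquad(1\leq j\leq L).
\end{aligned}
\end{equation}
Let $G_t(\mathbf a)$ be the number of points of $\{1,\ldots,t-1\}^E$ with load $\mathbf a$. The \emph{slacks} of a vector $\mathbf a\in\Z_{\geq0}^{L+1}$ are
\[
w_j=jt-1-\sum_{i=1}^j(p_i+a_i)\qquad(1\leq j\leq L).
\]
We call $\mathbf a$ \emph{$t$-admissible} if all its slacks are nonnegative and $a_0=t-1-p_0-w_L$.
\end{defi}

For any lattice polytope $\PP$, let $\iota(t)$ be the number of lattice points in the relative interior of $t\PP$.

\begin{prop}\label{prop:interior}
Suppose that, for some $t$, there is a $t$-admissible vector $\mathbf a$ with $G_t(\mathbf a)>0$. Then $\M_{\mathbf m,\mathbf p}$ is connected, its base polytope has dimension $n-1$, and for every $t\geq1$,
\[
\iota(t)=\sum_{\mathbf a\ t\text{-admissible}}G_t(\mathbf a).
\]
\end{prop}

\begin{proof}
Each inequality \eqref{eq:polytope} stands for finitely many linear inequalities that bound $x(T)$, where $T$ contains $S_1$ and avoids $C$. None of these functionals is constant on the hyperplane $x(E)=rt$. So the interior of the $t$-th dilation, taken within this hyperplane, is obtained by making all inequalities strict.

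For a lattice point, the strict inequalities say that $x\in\{1,\ldots,t-1\}^E$ and that $w_j\geq0$ for all $j$. Moreover,
\[
x(E)=mt+\sum_{j=1}^L(p_j+a_j)+p_0(t-1)-a_0=rt+(t-1-p_0-w_L-a_0).
\]
Thus the interior lattice points are exactly those with admissible load. By hypothesis there is one, so the polytope has full dimension in the hyperplane.
\end{proof}

\subsection{A counting estimate}

Put $N_0=m+p_0$ and $N_j=m_j+p_j$ for $1\leq j\leq L$. Thus $N_j$ is the number of summands of $a_j$ in \eqref{eq:load}.

\begin{lem}\label{lem:count}
Let $t\geq3$ and $a_0+\cdots+a_L\leq\sigma\leq\min_jN_j$. Then
\[
\Bigl(1-\frac1{t-1}\Bigr)^{\sigma}\prod_{j=0}^L\frac{(N_j-\sigma)^{a_j}}{a_j!}
\ \leq\ \frac{G_t(\mathbf a)}{(t-1)^m}\ \leq\
\prod_{j=0}^L\frac{(N_j+\sigma)^{a_j}}{a_j!}.
\]
\end{lem}

\begin{proof}
The summands of $a_j$ can be chosen in at most $\binom{N_j+a_j-1}{a_j}\leq(N_j+\sigma)^{a_j}/a_j!$ ways. Together, these choices determine every $z_\pi$ and every coordinate outside the pairs. Given $z_\pi$, there are $(t-1-|z_\pi|)^+\leq t-1$ possibilities for the two coordinates in $\pi$. This proves the upper bound.

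For the lower bound we count only the points for which every summand is $0$ or $1$. For each $j\geq1$, select $a_j$ of the $N_j$ singles and pairs of level $j$. Then select $a_0$ objects among the elements of $C$ and the pairs not yet selected; at least $N_0-\sigma+a_0$ of these are available. There are at least $\prod_j(N_j-\sigma)^{a_j}/a_j!$ such selections. At most $\sigma$ pairs are selected, and each of them has $t-2$ possibilities for its coordinates. Every other pair has $t-1$ possibilities.
\end{proof}

\section{Newton's inequalities}\label{sec:newton}

We first recall how interior points determine the top of the $h^*$-vector, and then prove Theorem~\ref{thm:explicit}.

\subsection{The top coefficients}

Let $\PP$ be a lattice polytope of dimension $d$. Its \emph{codegree} $c$ is the least $t\geq1$ with $\iota(t)>0$. We write $I_u=\iota(c+u)$. Ehrhart reciprocity \cite[Chapter~4]{beck-robins} states that
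\[
\sum_{t\geq1}\iota(t)\,x^t=\frac{x^{d+1}h^*(\PP,1/x)}{(1-x)^{d+1}}.
\]
Therefore $s=d+1-c$ and, with the convention $h_i=0$ for $i<0$,
\begin{equation}\label{eq:top}
h_{s-u}=\sum_{i=0}^u(-1)^i\binom{d+1}{i}I_{u-i}\qquad(u\geq0).
\end{equation}
The cases $u=0,1,2$ give
\begin{equation}\label{eq:squares}
h_{s-1}^2-2h_sh_{s-2}=I_1^2-2I_0I_2+(d+1)I_0^2.
\end{equation}

\subsection{The proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
The matroid is $\M_{\mathbf m,\mathbf p}$ with $L=2$, $\mathbf m=(0,10^6)$ and $\mathbf p=(9980,10000,9980)$. It is transversal by Proposition~\ref{prop:polytope}. We have $n=2029960$, $N_1=10^4$ and $N_0=N_2=N:=1009980$.

For $t=10001+u$, the admissibility conditions are
\[
w_1=u-a_1\geq0,\qquad w_2=21+2u-a_1-a_2\geq0,\qquad a_0=20+u-w_2.
\]
They have no solution if $u<0$. For $u\in\{0,1,2\}$, the vector $(20+u,\,0,\,21+2u)$ is admissible, and Lemma~\ref{lem:count} applies to every admissible vector with $\sigma=47$. By Proposition~\ref{prop:interior}, the matroid is connected, $d+1=n$, and the codegree is $10001$. Put
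\[
W_u=(10^4+u)^{10^6}\,\frac{N^{41+3u}}{(20+u)!\,(21+2u)!}.
\]
Using only the admissible vector above, we obtain
\begin{equation}\label{eq:lower}
I_u\geq(1-10^{-4})^{47}(1-47/N)^{47}\,W_u>0.99\,W_u\qquad(u=0,1,2).
\end{equation}

Now let $u\in\{0,1\}$. An admissible vector is determined by $a_1\in\{0,1\}$ and $w_2\geq0$, and it has $a_0\leq21$ and $a_2\leq23$. By Lemma~\ref{lem:count}, its contribution to $I_u$ is at most
\[
\Bigl(1+\frac{47}N\Bigr)^{44}\Bigl(\frac{23\cdot10047}{N}\Bigr)^{a_1}\Bigl(\frac{21\cdot23}{N^2}\Bigr)^{w_2}W_u .
\]
Summing over $a_1$ and $w_2$ gives
\begin{equation}\label{eq:upper}
I_u\leq1.003\cdot1.229\cdot1.001\,W_u<1.24\,W_u\qquad(u=0,1).
\end{equation}

By Bernoulli's inequality,
\[
\frac{W_0W_2}{W_1^2}=\Bigl(1-\frac1{10001^2}\Bigr)^{10^6}\cdot\frac{21}{22}\cdot\frac{22\cdot23}{24\cdot25}\geq0.99\cdot0.805 .
\]
Together with \eqref{eq:lower} and \eqref{eq:upper}, this yields
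\[
\frac{I_0I_2}{I_1^2}>\frac{0.99^3\cdot0.805}{1.24^2}>0.505 .
\]
Also $W_1/W_0>N^3/(21\cdot22\cdot23)>10^{13}$, so $I_1>10^{12}I_0$. Substituting in \eqref{eq:squares},
\[
h_{s-1}^2-2h_sh_{s-2}<\bigl(-0.01+10^{-24}n\bigr)I_1^2<0.\qedhere
\]
\end{proof}

\section{Prescribing the quotients}\label{sec:universal}

In this section we prove Theorem~\ref{thm:main}, first for transversal matroids and then over an arbitrary field. We may assume that $0<\theta_i<1$ for all $i$.

For a positive function $f$ on $\{0,1,\ldots,k+1\}$, put
\[
Q_j(f)=\frac{f(j-1)f(j+1)}{f(j)^2}\qquad(1\leq j\leq k).
\]
Then $Q_j(fg)=Q_j(f)\,Q_j(g)$, and $Q_j(f)=1$ when $f$ is \emph{geometric}, meaning that $f(u)=ab^u$ with $a,b>0$.

\begin{lem}\label{lem:transfer}
Consider a sequence of lattice polytopes along which $I_{u+1}/\bigl((d+1)I_u\bigr)\to\infty$ for $0\leq u\leq k$. Then eventually $s>k$ and $h_s,\ldots,h_{s-k-1}$ are positive, and $\rho_j/Q_j(I)\to1$ for $1\leq j\leq k$.
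\end{lem}

\begin{proof}
Since $\binom{d+1}i\leq(d+1)^i$, equation \eqref{eq:top} gives $h_{s-u}/I_u\to1$ for $0\leq u\leq k+1$.
\end{proof}

\subsection{Transversal matroids}\label{sec:transversal}

We use $L=2k+2$ levels. The first two play the same role as in Theorem~\ref{thm:explicit}. Levels $2i+1$ and $2i+2$ will produce the quotient $\theta_i$.

Put $\lambda_0=1$, $\lambda_i=\theta_1\cdots\theta_i$ and $\Lambda=\lambda_0+\cdots+\lambda_k$. For an integer $R\geq k+1$ and a large integer $c$, let $\M_{R,c}$ be the layered matroid with
\begin{gather*}
p_0=c-1-R,\qquad p_1=c-1,\qquad p_{2i+1}=c+i\quad(1\leq i\leq k),\\
p_{2i+2}=c-R,\qquad m_{2i+1}=0,\qquad m_{2i+2}=\lfloor\lambda_ic^{3/2}\rfloor\quad(0\leq i\leq k).
\end{gather*}
The first half of Theorem~\ref{thm:main} follows from the next statement.

\begin{teo}\label{thm:limit}
For fixed $R$ and large $c$, the matroid $\M_{R,c}$ is connected and its base polytope has codegree $c$. Moreover,
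\[
\lim_{R\to\infty}\ \lim_{c\to\infty}\ \rho_j(\PP(\M_{R,c}))=\theta_j\qquad(1\leq j\leq k).
\]
\end{teo}

\begin{proof}
Let $t=c+u$ and set $w_0=0$. The admissible vectors are the $\mathbf a\geq0$ whose slacks are nonnegative and satisfy, for $0\leq i\leq k$,
\begin{equation}\label{eq:recursion}
\begin{aligned}
w_{2i+1}&=w_{2i}+u-i-a_{2i+1},\\
w_{2i+2}&=w_{2i+1}+R+u-a_{2i+2},\\
a_0&=R+u-w_L .
\end{aligned}
\end{equation}
They form a finite set that does not depend on $c$. This set is empty for $u<0$, because $w_1=u-a_1$. From now on, $0\leq u\leq k+1$. Adding the equations gives
\[
a_1+\cdots+a_L=K_u-w_L,\qquad\text{where }K_u:=\sum_{i=0}^k(R+2u-i).
\]

\emph{The limit $c\to\infty$.} We have $N_0\sim\Lambda c^{3/2}$, $N_{2i+1}\sim c$ and $N_{2i+2}\sim\lambda_ic^{3/2}$. By Lemma~\ref{lem:count},
\[
\frac{G_t(\mathbf a)}{(t-1)^m}\sim\prod_{j=0}^L\frac{N_j^{a_j}}{a_j!}.
\]
The right side is asymptotic to a positive constant times the power of $c$ with exponent
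\[
\tfrac32(R+u+K_u)-3w_L-\tfrac12(a_1+a_3+\cdots+a_{2k+1}).
\]
So the admissible vectors with $w_L=a_1=a_3=\cdots=a_{2k+1}=0$ dominate, provided that there are any.

We parametrize these vectors by $v_i=w_{2i+1}$ for $1\leq i\leq k$. Put also $v_0=u$ and $v_{k+1}=u-k-1$. Then \eqref{eq:recursion} says that $w_{2i}=v_i-u+i$ for $0\leq i\leq k+1$, and that
\[
a_{2i+2}=R+d_i,\qquad\text{where }d_i:=v_i-v_{i+1}+2u-i-1\quad(0\leq i\leq k).
\]
The nonnegativity conditions become
\begin{equation}\label{eq:range}
v_i\geq(u-i)^+\quad(1\leq i\leq k),\qquad d_i\geq-R\quad(0\leq i\leq k).
\end{equation}
Since $R\geq k+1$, they are satisfied by $v_i=(u-i)^+$. Proposition~\ref{prop:interior} now gives the first assertion of the theorem, together with
\begin{equation}\label{eq:asymptotic}
I_u\sim(c+u-1)^m\,c^{\frac32(R+u+K_u)}\,\frac{\Lambda^{R+u}}{(R+u)!}\,\Phi_R(u).
\end{equation}
Here
\[
\Phi_R(u):=\sum_{\mathbf v}\ \prod_{i=0}^k\frac{\lambda_i^{R+d_i}}{(R+d_i)!},
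\]
where the sum runs over the integer solutions $\mathbf v=(v_1,\ldots,v_k)$ of \eqref{eq:range}.

By \eqref{eq:asymptotic}, the ratio $I_{u+1}/I_u$ is at least a positive constant times $c^{\frac32(2k+3)}$, whereas $n=O(c^{3/2})$. Hence Lemma~\ref{lem:transfer} applies. The powers of $c$ and $\Lambda$ in \eqref{eq:asymptotic} are geometric in $u$. The quotient $Q_j$ of the first factor is $(1-(c+j-1)^{-2})^m$, which tends to $1$ because $m=O(c^{3/2})$. Therefore
\begin{equation}\label{eq:inner}
\lim_{c\to\infty}\rho_j(\PP(\M_{R,c}))=\frac{R+j}{R+j+1}\,Q_j(\Phi_R).
\end{equation}

\emph{The limit $R\to\infty$.} For $b\in\Z$, put $\gamma_R(b)=R!\,R^b/(R+b)!$ if $b\geq-R$, and $\gamma_R(b)=0$ otherwise. Then $0\leq\gamma_R(b)\leq1$, and $\gamma_R(b)\to1$ for each fixed $b$.

The sum $d_0+\cdots+d_k=K_u-(k+1)R$ is independent of $\mathbf v$ and affine in $u$. Moreover,
\[
\prod_{i=0}^k\lambda_i^{d_i}=\Bigl(\lambda_k^{k+1-u}\prod_{i=0}^k\lambda_i^{2u-i-1}\Bigr)\prod_{i=1}^k\theta_i^{v_i}.
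\]
Thus, up to a geometric factor, $\Phi_R(u)$ equals
\[
\sum_{v_1\geq(u-1)^+}\cdots\sum_{v_k\geq(u-k)^+}\ \prod_{i=1}^k\theta_i^{v_i}\prod_{i=0}^k\gamma_R(d_i).
\]
By dominated convergence, this tends to
\[
\prod_{i=1}^k\frac{\theta_i^{(u-i)^+}}{1-\theta_i}.
\]
The quotient $Q_j$ of the function $u\mapsto\theta_i^{(u-i)^+}$ is $\theta_i$ if $i=j$, and $1$ otherwise. Hence $Q_j(\Phi_R)\to\theta_j$, and the theorem follows from \eqref{eq:inner}.
\end{proof}

\subsection{Arbitrary fields}

To obtain a representable matroid we discard some bases of $\M_{R,c}$, without losing any of the interior points counted above. The next proposition completes the proof of Theorem~\ref{thm:main}.

\begin{prop}
Fix a field $\F$ and an integer $R\geq k+1$. For all large $c$ there is a connected $\F$-representable matroid $\M'$ such that the $h^*$-polynomials of $\PP(\M')$ and $\PP(\M_{R,c})$ have the same degree and the same $k+2$ top coefficients.
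\end{prop}

\begin{proof}
Let $V$ be the $\F$-vector space whose basis consists of $\mathbf e_1,\ldots,\mathbf e_L$, one vector $\mathbf f_\pi$ for each pair $\pi$, and one vector $\mathbf f_e$ for each $e\in C$. Its dimension is $r+1$. Put $\mathbf e_0=0$ and $V_j=\langle\mathbf e_1,\ldots,\mathbf e_j\rangle$. We assign vectors to the elements of $E$ as follows.
\begin{itemize}
\item Among the singles of level $j$, exactly $\lfloor p_j/2\rfloor$ receive $\mathbf e_j$, and the others receive $\mathbf e_j+\mathbf e_{j-1}$.
\item The two elements of a pair $\pi$ of level $j$ receive $\mathbf f_\pi$ and $\mathbf f_\pi+\mathbf e_j$.
\item An element $e\in C$ receives $\mathbf f_e$.
\end{itemize}
These vectors span $V$. Let $\mathbf g$ be the sum of all the $\mathbf f_\pi$ and $\mathbf f_e$. Let $\M'$ be the matroid of rank $r$ represented by the images of the assigned vectors in $V/\F\mathbf g$.

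Let $X$ be a basis of $\M'$. Consider the singles and pairs of level at most $j$ contained in $X$. The vectors of these singles, together with the differences of the two vectors in each of these pairs, are linearly independent in $V_j$. So there are at most $j$ of them, and $X$ is a basis of $\M_{R,c}$. Hence $\PP(\M')\subseteq\PP(\M_{R,c})$.

Now let $x$ be an interior lattice point of $t\PP(\M_{R,c})$, where $c\leq t\leq c+k+1$. We claim that
\begin{equation}\label{eq:claim}
x(F)<t\,\rk_{\M'}(F)\qquad\text{for every nonempty proper flat $F$ of $\M'$.}
\end{equation}
This claim implies that $\PP(\M')$ has dimension $n-1$, and that the two polytopes have the same interior lattice points in every dilation $t\leq c+k+1$. The proposition then follows from \eqref{eq:top}.

To prove \eqref{eq:claim}, recall that the load of $x$ is bounded independently of $c$, and that $p_j=t+O(1)$ for all $j$. Let $W\subseteq V$ be the span of the vectors of $F$, and put $U=W\cap V_L$. Let $F'$ consist of $F\cap C$ and of those elements of $F$ that lie in a pair not contained in $F$. Projecting to $V/V_L$ shows that
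\[
\dim W=\dim U+|F'|+\#\{\pi:\pi\subseteq F\}.
\]
Consequently,
\[
\delta:=t\dim W-x(F)=\delta_0+\sum_{e\in F'}(t-x_e)\geq\delta_0+|F'|,
\]
where
\[
\delta_0=t\dim U-\sum_{\text{singles }e\in F}x_e-\sum_{\pi\subseteq F}z_\pi .
\]
We must show that $\delta>0$ if $\mathbf g\notin W$, and that $\delta>t$ if $\mathbf g\in W$.

Suppose first that $U=V_j$ for some $j$. Then all singles and pairs contained in $F$ have level at most $j$. If $j\geq1$, the strict form of \eqref{eq:polytope} gives $\delta_0>0$. If $j=0$, then $\delta_0=0$ and $F'=F\neq\varnothing$.

Suppose next that $U$ is none of the $V_j$. The set $J=\{j:U\cap V_j\neq U\cap V_{j-1}\}$ has $\dim U$ elements, and it contains the level of every single in $F$. If $U$ contained both $\mathbf e_j$ and $\mathbf e_j+\mathbf e_{j-1}$ for every $j\in J$, then $J$ would be an initial segment and $U$ would equal $V_{|J|}$. So for some $j\in J$, the flat $F$ misses at least $\lfloor p_j/2\rfloor$ singles of level $j$. It follows that
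\begin{equation}\label{eq:half}
\delta_0\geq t/2-O(1).
\end{equation}
Thus $\delta_0\geq0$ and $\delta>0$ in all cases.

Finally, assume that $\mathbf g\in W$. Then $F$ contains $C$ and meets every pair. Since $F$ is a proper flat, $U\neq V_L$. If $\mathbf e_L\notin U$, then $F$ contains no pair of level $L$, and so $\delta\geq|F'|\geq m_L>t$. If $\mathbf e_L\in U$, then $U$ is none of the $V_j$, and \eqref{eq:half} gives $\delta\geq t/2+p_0-O(1)>t$.
\end{proof}

\subsection{Two questions}

Theorem~\ref{thm:main} says that the closure of the set of vectors $(\rho_1,\ldots,\rho_k)$ arising from matroids contains the cube $[0,1]^k$. A positive answer to the first question would show that it equals this cube.

\begin{ques}
Is the $h^*$-polynomial of every matroid base polytope log-concave?
\end{ques}

We have not been able to adapt the construction to the classes in the second question.

\begin{ques}
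Do Newton's inequalities hold for positroids, or for regular matroids?
\end{ques}

\section{Some applications}\label{sec:applications}

We end with the two remaining statements from the introduction.

\subsection{Polynomial inequalities}

\begin{proof}[Proof of Corollary~\ref{cor:inequalities}]
Every positive sequence $(y_0,\ldots,y_{k+1})$ can be rescaled so that $y_0=y_1=1$. This changes neither the sign of $\Psi$ nor the quotients $Q_j(y)$, and the rescaled sequence is a continuous function of these quotients. If $y$ is log-concave, apply Theorem~\ref{thm:main} with $\theta_j=Q_j(y)$ and let $\varepsilon\to0$.
\end{proof}

For instance, real-rootedness implies the nonnegativity of the Toeplitz minor
\[
h_{s-1}^3-2h_sh_{s-1}h_{s-2}+h_s^2h_{s-3}=h_{s-1}^3\,(1-2\rho_1+\rho_1^2\rho_2).
\]
It is negative when $(\rho_1,\rho_2)$ is close to $(1,0)$. So this inequality fails for transversal matroids and for binary matroids.

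\subsection{Order polytopes}

The order polytope $\OO(P)$ consists of the order-preserving maps $P\to[0,1]$. It has dimension $|P|$, and $\iota(t)$ counts the strictly order-preserving maps $P\to\{1,\ldots,t-1\}$. This count is multiplicative over disjoint unions.

\begin{proof}[Proof of Theorem~\ref{thm:posets}]
Again we may assume that $0<\theta_i<1$. Let $\ell$ be large, and put $q=\lfloor\ell^{3/2}\rfloor$ and $t=2\ell+1+u$ with $0\leq u\leq k+1$.

A \emph{broom of length $g$} is a chain of $g$ elements together with $q$ further elements, each covering the top element $\alpha$ of the chain. The number of strict maps sending $\alpha$ to $g+a$ is
\[
D_g(a)=\binom{g+a-1}{a}(t-1-g-a)^q\qquad(0\leq a\leq t-1-g).
\]
We have $D_g(a)\leq\bigl(g\,e^{-q/(t-1-g)}\bigr)^aD_g(0)$. For $g=\ell+O(1)$, this implies
\begin{equation}\label{eq:broom}
\sum_{a\geq1}D_g(a)=o(D_g(0))\qquad\text{as }\ell\to\infty .
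\end{equation}
In the dual of a broom, let $\beta$ be the bottom element of the chain. By symmetry, exactly $D_g(b)$ strict maps send $\beta$ to $t-g-b$.

Let $P_0$ consist of a broom and a dual broom, both of length $\ell$, with the added relation $\alpha<\beta$. This relation amounts to $a+b\leq u$. By \eqref{eq:broom}, the number of strict maps on $P_0$ is asymptotic to
\[
D_\ell(0)^2=(\ell+u)^{2q}.
\]
Since $P_0$ contains a chain of $2\ell$ elements, it has no strict maps when $t\leq2\ell$.

For $1\leq i\leq k$, let $P_i$ consist of
\begin{itemize}
\item a broom of length $\ell$ and a dual broom of length $\ell+1+i$;
\item an element $\eta$ covering both $\alpha$ and $\beta$;
\item $q_i=\lfloor\ell\log(1/\theta_i)\rfloor$ further elements covering $\eta$.
\end{itemize}
The values of $\alpha$ and $\beta$ are $\ell+a$ and $\ell+u-i-b$. Writing $\ell+v$ for the value of $\eta$, the number of strict maps on $P_i$ is
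\[
\sum_{a,b}D_\ell(a)\,D_{\ell+1+i}(b)\sum_{\max(a,\,u-i-b)<v\leq\ell+u}(\ell+u-v)^{q_i}.
\]
For fixed $v$, the quantity $(1-v/(\ell+u))^{q_i}$ tends to $\theta_i^v$. For large $\ell$ it is at most $\theta_i^{v/2}$, uniformly in $v$. By \eqref{eq:broom} and dominated convergence, the count is asymptotic to
\[
(\ell+u)^{q+q_i}\,(\ell+u-1-i)^q\ \frac{\theta_i^{(u-i)^++1}}{1-\theta_i}.
\]

Let $P$ be the disjoint union of $P_0,\ldots,P_k$. Its Hasse diagram has no cycles, $|P|=O(\ell^{3/2})$, and $\OO(P)$ has codegree $2\ell+1$. The ratio $I_{u+1}/I_u$ is at least a positive constant times $e^{\sqrt\ell}$, so Lemma~\ref{lem:transfer} applies. Since $q$ and the $q_i$ are $o(\ell^2)$, the quotients $Q_j$ of the powers of $\ell+u$ and $\ell+u-1-i$ above tend to $1$. Hence $\rho_j(\OO(P))$ tends to the quotient $Q_j$ of $\prod_i\theta_i^{(u-i)^+}$, which is $\theta_j$.
\end{proof}

\begin{ej}
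Take the poset $P_0$ with $\ell=100$ and $q=800$. It has $1800$ elements, and
\[
I_0=100^{1600},\qquad I_1=101^{1600}\bigl(1+200\cdot1.01^{-800}\bigr),\qquad I_2\geq102^{1600}.
\]
Thus $I_0I_2/I_1^2>0.84/1.07^2>0.7$ and $I_1>10^6I_0$. By \eqref{eq:squares}, its Eulerian polynomial satisfies $h_{s-1}^2<2h_sh_{s-2}$.
\end{ej}

\begin{thebibliography}{DLHK09}

\bibitem[AJ24]{alexandersson-jal}
P.~Alexandersson and A.~Jal, \emph{Rook matroids and log-concavity of $P$-Eulerian polynomials}, preprint, 2024.

\bibitem[ALOV24]{alov}
N.~Anari, K.~Liu, S.~Oveis Gharan and C.~Vinzant, \emph{Log-concave polynomials III: Mason's ultra-log-concavity conjecture for independent sets of matroids}, Proc. Amer. Math. Soc. \textbf{152} (2024), 1969--1981.

\bibitem[AZ26]{adiprasito-zhang}
Adiprasito and Zhang, \emph{Eventual unimodality of the hypersimplex}, preprint, HAL hal-05747878, 2026.

\bibitem[BH20]{branden-huh}
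P.~Br\"and\'en and J.~Huh, \emph{Lorentzian polynomials}, Ann. of Math. (2) \textbf{192} (2020), 821--891.

\bibitem[BR15]{beck-robins}
M.~Beck and S.~Robins, \emph{Computing the continuous discretely}, second edition, Springer, 2015.

\bibitem[Br\"a04]{branden}
P.~Br\"and\'en, \emph{Counterexamples to the Neggers--Stanley conjecture}, Electron. Res. Announc. Amer. Math. Soc. \textbf{10} (2004), 155--158.

\bibitem[CF26]{cao-fu}
Y.~Cao and H.~Fu, \emph{Real-rooted Ehrhart $h^*$-polynomials of crown posets and wheel and whirl matroids}, arXiv:2610.40496.

\bibitem[DLHK09]{dhk}
J.~A. De~Loera, D.~C. Haws and M.~K\"oppe, \emph{Ehrhart polynomials of matroid polytopes and polymatroids}, Discrete Comput. Geom. \textbf{42} (2009), 670--702.

\bibitem[Edm70]{edmonds}
J.~Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, in Combinatorial Structures and their Applications, Gordon and Breach, 1970, 69--87.

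\bibitem[Fer22a]{ferroni-negative}
L.~Ferroni, \emph{Matroids are not Ehrhart positive}, Adv. Math. \textbf{402} (2022), 108337.

\bibitem[Fer22b]{ferroni-minimal}
L.~Ferroni, \emph{On the Ehrhart polynomial of minimal matroids}, Discrete Comput. Geom. \textbf{68} (2022), 255--273.

\bibitem[Fer26]{ferroni-shenanigans}
L.~Ferroni, \emph{Unimodality shenanigans in Ehrhart theory}, arXiv:2609.10513.

\bibitem[FJS22]{fjs}
L.~Ferroni, K.~Jochemko and B.~Schr\"oter, \emph{Ehrhart polynomials of rank two matroids}, Adv. in Appl. Math. \textbf{141} (2022), 102410.

\bibitem[FM22]{ferroni-mcginnis}
L.~Ferroni and D.~McGinnis, \emph{Lattice points in slices of prisms}, arXiv preprint, February 2022.

\bibitem[FS05]{feichtner-sturmfels}
E.~M. Feichtner and B.~Sturmfels, \emph{Matroid polytopes, nested sets and Bergman fans}, Port. Math. \textbf{62} (2005), 437--468.

\bibitem[Fu26]{fu}
H.~Fu, \emph{Real-rootedness and ultra log-concavity of rank-two matroid Ehrhart $h^*$-polynomials}, arXiv:2609.37439.

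\bibitem[HSW22]{hsw}
J.~Huh, B.~Schr\"oter and B.~Wang, \emph{Correlation bounds for fields and matroids}, J. Eur. Math. Soc. \textbf{24} (2022), 1335--1351.

\bibitem[LS26]{li-shao}
Y.~Li and S.~Shao, \emph{Polypositroids are Ehrhart positive}, arXiv:2611.36392.

\bibitem[Oxl11]{oxley}
J.~Oxley, \emph{Matroid theory}, second edition, Oxford University Press, 2011.

\bibitem[Sta86]{stanley-two}
R.~P. Stanley, \emph{Two poset polytopes}, Discrete Comput. Geom. \textbf{1} (1986), 9--23.

\bibitem[Ste07]{stembridge}
J.~R. Stembridge, \emph{Counterexamples to the poset conjectures of Neggers, Stanley, and Stembridge}, Trans. Amer. Math. Soc. \textbf{359} (2007), 1115--1128.

\end{thebibliography}

\end{document}
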